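\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\fy{\mathfrak y}
\newcommand\hol{\mathfrak{hol}}
\newcommand\RR{\mathbb R}
\newcommand\G{{\rm G}_2^*}
\newcommand\eps{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Uniform Construction of Type I Metrics with Holonomy in $\G$}
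\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{holonomy; Berger algebra; pseudo-Riemannian metric; torsion-free $\G$-structure}
\subjclass[2020]{53C29; 53C50; 53C10}

\begin{abstract}
Fino and Kath classified the indecomposable Berger algebras in
$\fg_2^*\subset\mathfrak{so}(4,3)$ and then showed, case by case, that those of
Type~I are holonomy algebras. We prove the latter theorem by a single
construction. Its input is a polynomial family of linear maps from $\RR^2$ to the
parabolic subalgebra $\fp_1$. Elementary integrations turn this family into a
torsion-free $\G$-structure on $\RR^7$, and the family can be read off from the
curvature along a line. Every Berger algebra of Type~I is the holonomy algebra of
one of the resulting polynomial metrics.
\end{abstract}

\maketitle

\section{Introduction}

A classification of holonomy algebras has an algebraic part and an analytic part.
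First one lists the Berger algebras \cite{Be}, that is, the linear Lie algebras
$\fh$ spanned by the values of $\fh$-valued algebraic curvature tensors. Then one
has to find a metric for each of them, which means solving an overdetermined system
of differential equations. For the exceptional groups, including the split group
$\G\subset{\rm SO}(4,3)$, the second step is due to Bryant \cite{Br}.

In indefinite signature a holonomy representation can be reducible and still
\emph{indecomposable}, in the sense that no non-zero proper invariant subspace is
non-degenerate. The indecomposable Berger algebras strictly contained in $\fg_2^*$
were determined by Fino and Kath \cite{FK1}. Such an algebra has Type I, II or III
according to whether its socle, the sum of all irreducible subrepresentations of
$\RR^{4,3}$, has dimension one, two or three. Up to conjugation, those of Type~I
lie in the stabiliser $\fp_1\subset\fg_2^*$ of an isotropic line.

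Some of these algebras were realised in \cite{FK1} by left-invariant metrics. The
realisation of all algebras of Type~I is the main theorem of \cite{FK2}, and we know
of no other proof of it. That paper derives a separate normal form for $\fp_1$ and
for each of seven smaller algebras, gives individual metrics for the remaining
algebras and families, and computes curvature components for each example.
Volkhausen treated Types II and III by the same method \cite{V2,V3}.

Here we solve the structure equations only once. We prescribe the curvature along a
line by linear maps $Z\colon\RR^2\to\fh$. To complete $Z$ to a torsion-free
connection we need a correction, which is controlled by a vector $k(Z)\in\RR^2$ and
a number $l(Z)$. All that has to be checked for a given $\fh$ is a linear condition
on $k$ and $l$, and for the whole list this takes a few lines.

The use of the structure equations with a triangular coframe follows \cite{FK2}.
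Three further devices come from Galaev's Lorentzian metrics \cite{Ga}: curvature is
prescribed through linear maps with values in the given algebra, different maps are
attached to different powers of a null coordinate $t$, and a quadratic term in the
coefficient of $dt^2$ supplies an abelian ideal. The new ingredient is the solution
of the $\G$-equations in Proposition~\ref{Psol}. It gives the theorem of \cite{FK2}
in the following form.

\begin{Theorem}\label{T}
Let $\fh\subset\fg_2^*$ be an indecomposable Berger algebra of Type~I. Then $\RR^7$
carries a metric of signature $(4,3)$ with polynomial coefficients whose holonomy
algebra is $\fh$.
\end{Theorem}

The proof quotes two results: the algebraic classification of \cite{FK1}, which is
also the starting point of \cite{FK2}, and the Ambrose--Singer theorem \cite{AS}. It
neither uses nor recovers the normal forms of \cite{FK2}.

\medskip\noindent
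{\bf Notation.} The standard basis of $\RR^2$ is $\eps_1,\eps_2$. For
$a,c\in\RR^2$ we put $[a,c]:=a_1c_2-a_2c_1$ and $Ja:=(-a_2,a_1)$. The same bracket
is used for $\RR^2$-valued forms, with the wedge product. It is symmetric on
1-forms. For $A\in\mathfrak{gl}(2,\RR)$ we put $\bar A:=A-(\tr A)I$, so that
$[Aa,c]=-[a,\bar Ac]$.

\section{Berger algebras of Type I}

We keep the conventions of \cite{FK1,FK2}. Thus $\G$ is the stabiliser of
$\sqrt2(e^{167}+e^{235})-e^4\wedge(e^{15}-e^{26}-e^{37})$, where $e^1,\dots,e^7$ is
dual to a basis $e_1,\dots,e_7$ of $\RR^7$. It preserves the inner product
$2(e^1\cdot e^5+e^2\cdot e^6+e^3\cdot e^7)-(e^4)^2$. The stabiliser $\fp_1$ of
$\RR e_1$ in $\fg_2^*$ consists of the matrices
\[
h(A,v,u,y)=\begin{pmatrix}
\tr A&-u_2&u_1&\sqrt2v&0&-y_1&-y_2\\
0&a_1&a_2&\sqrt2u_1&y_1&0&v\\
0&a_3&a_4&\sqrt2u_2&y_2&-v&0\\
0&0&0&0&\sqrt2v&\sqrt2u_1&\sqrt2u_2\\
0&0&0&0&-\tr A&0&0\\
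0&0&0&0&u_2&-a_1&-a_3\\
0&0&0&0&-u_1&-a_2&-a_4
\end{pmatrix}
\]
with $A=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$,
$v\in\RR$ and $u,y\in\RR^2$. We describe vectors by the components
\[
\rho=e^1,\qquad \eta=(e^2,e^3),\qquad \sigma=e^4/\sqrt2,\qquad
\xi=(-e^7,e^6),\qquad \tau=e^5 .
\]
The inner product is then $2(\rho\tau+[\eta,\xi]-\sigma^2)$, and
\begin{equation}\label{Eact}
h(A,v,u,y)\begin{pmatrix}\rho\\ \eta\\ \sigma\\ \xi\\ \tau\end{pmatrix}
=\begin{pmatrix}
(\tr A)\rho+[u,\eta]+2v\sigma-[y,\xi]\\
A\eta+2u\sigma-v\xi+y\tau\\
[u,\xi]+v\tau\\
\bar A\xi+u\tau\\
-(\tr A)\tau
\end{pmatrix}.
\end{equation}

We identify a $2\times2$ matrix $A$ with $h(A,0,0,0)$. Let
$\fm:=\{h(0,v,u,y)\mid v\in\RR,\ u,y\in\RR^2\}$ and
\begin{gather*}
\fu:=\RR\cdot h(0,0,\eps_1,0),\qquad \fv:=\RR\cdot h(0,1,0,0),\qquad
\fy:=\{h(0,0,0,y)\mid y\in\RR^2\},\\
N:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X:=\diag(2,1),\qquad
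P:=h(N,0,\eps_2,0),\qquad Q:=h(\diag(1,0),0,\eps_2,0).
\end{gather*}

\begin{Theorem}[{\cite[Theorem~2.4]{FK1}}]\label{Tlist}
In a suitable basis, an indecomposable Berger algebra $\fh\subset\fg_2^*$ of Type~I
has one of the following forms:
\begin{enumerate}
\item[(a)] $\fa\ltimes\fm$, where $\fa\subset\mathfrak{gl}(2,\RR)$ is a subalgebra;
\item[(b)] $\fc+\fu+\fv+\fy$, where $\fc$ is $\Span\{Q,N\}$, $\Span\{X,P\}$,
$\RR Q$ or $\RR P$;
\item[(c)] $\RR P+\fv+\fy$;
\item[(d)] $\Span\{X,P\}+\fy$ or $\Span\{X,P\}+\fv+\fy$.
\end{enumerate}
\end{Theorem}

We have only regrouped the list. In the numbering of \cite[Theorem~2.2]{FK2}, form
(a) covers the cases 1, 2(a), 3(a) and 4(a). Form (b) covers 2(b), 3(b), and 2(c),
4(b) with $j=1$. Forms (c) and (d) are 4(b) and 2(c) with $j=0$.

Consider a linear map $Z\colon\RR^2\to\fp_1$, written
$Z(z)=h(A(z),V_0(z),U_0(z),Y_0(z))$. Every skew bilinear map on $\RR^2$ is a
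multiple of $[\cdot,\cdot]$. Hence there are unique $k=k(Z)\in\RR^2$ and
$l=l(Z)\in\RR$, linear in $Z$, such that
\begin{equation}\label{Ekl}
\bar A(a)c-\bar A(c)a=[a,c]\,k,\qquad [U_0(a),c]-[U_0(c),a]=[a,c]\,l
\qquad (a,c\in\RR^2).
\end{equation}
They are computed by taking $a=\eps_1$, $c=\eps_2$.

\begin{Definition}
Let $\fh\subset\fp_1$ be a subalgebra. A linear map $Z\colon\RR^2\to\fh$ is
\emph{admissible} if $k=0$ and $l=0$, or if $\fh$ contains both $\fv$ and
$h(0,0,k,0)$.
\end{Definition}

The admissible maps form a vector space. Indeed, the condition is
$h(0,0,k,0)\in\fh$ if $\fv\subset\fh$, and it is $k=0$, $l=0$ otherwise.

\begin{Remark}
The definition is suggested by the Bianchi identity. If an algebraic curvature
tensor with values in $\fp_1$ has $R(e_5,e_7)=Z(\eps_1)$ and
$R(e_6,e_5)=Z(\eps_2)$, then $R(e_6,e_7)$ has $u$-component $k$ and $v$-component
$l$, see \cite[Table~1]{FK1}. We will not need this fact.
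\end{Remark}

\begin{Lemma}\label{Llist}
Each algebra $\fh$ in Theorem~\ref{Tlist} contains $\fy$ and is spanned by values
of admissible maps.
\end{Lemma}

\begin{proof}
The inclusion $\fy\subset\fh$ is visible in the list. For $W=h(A,v,u,y)\in\fh$, the
map $Z(z)=z_2W$ has
\[
k=-\bar A\eps_1=(a_4,-a_3),\qquad l=u_2 .
\]
In cases (a), (b) and (c) this map is admissible for every $W$. Indeed,
$\fv\subset\fh$ in all three cases, and $h(0,0,k,0)\in\fh$ because $\fm\subset\fh$
in (a), $a_3=0$ and $\fu\subset\fh$ in (b), and $a_3=a_4=0$ in (c).

In case (d) the map has $k=0$, $l=0$ whenever $W\in\fv+\fy$. The remaining elements
$P$ and $X$ are values of $Z(z)=z_1P-z_2X$, for which
$k=\bar N\eps_2+\bar X\eps_1=\eps_1-\eps_1=0$ and $l=[\eps_2,\eps_2]=0$.
\end{proof}

\section{Polynomial metrics with holonomy of Type I}

\subsection{Adapted coframes}

We use coordinates $(r,w,x,z,t)$ on $\RR^7$, where $w,z\in\RR^2$. The letter $d$
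denotes the exterior derivative \emph{at fixed} $t$, and a dot denotes $\partial_t$.
The exterior derivative of $\RR^7$ is thus $\hat d=d+dt\wedge\partial_t$.

Let $b$ be a coframe, viewed as an $\RR^7$-valued 1-form, and let $g$ be the metric
for which $b$ is an isometry onto $\RR^{4,3}$ at each point. If a $\fp_1$-valued
1-form $\theta$ satisfies
\begin{equation}\label{Estr}
\hat db+\theta\wedge b=0,
\end{equation}
then it defines a metric and torsion-free connection. So it is the Levi-Civita
connection form of $g$ in the frame dual to $b$, and the curvature in this frame is
$R=\hat d\theta+\theta\wedge\theta$.

We look for solutions $b=b'+b_0\,dt$ and $\theta=\theta'+\Phi\,dt$ of the form
\[
b'=(\rho,\eta,\sigma,\xi,0),\qquad b_0=(f,0,s,p,1),\qquad
\theta'=h(0,v,u,y),\qquad \Phi=h(A,V,U,Y).
\]
From now on $\rho,\eta,\sigma,\xi,v,u,y$ are 1-forms not involving $dt$, and
$f,s,p,A,V,U,Y$ are functions. Equation \eqref{Estr} splits into
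\[
db'=-\theta'\wedge b',\qquad \dot b'+\Phi b'=db_0+\theta'b_0 .
\]
By \eqref{Eact}, the $\tau$-components of these equations are trivial, and the other
components are
\begin{align}
d\xi&=0, & \dot\xi+\bar A\xi&=dp+u,\label{E1}\\
d\sigma&=-[u,\xi], & \dot\sigma+[U,\xi]&=ds+v+[u,p],\label{E2}\\
d\eta&=v\wedge\xi-2u\wedge\sigma, &
 \dot\eta+A\eta+2U\sigma-V\xi&=y+2su-pv,\label{E3}
\end{align}
and
\begin{gather}
d\rho=[y,\xi]-[u,\eta]-2v\wedge\sigma,\label{E4}\\
\dot\rho+(\tr A)\rho+[U,\eta]+2V\sigma-[Y,\xi]=df+2sv-[y,p].\label{E5}
\end{gather}
We solve them in this order. The equations on the right of \eqref{E1}--\eqref{E3}
serve as definitions of $u$, $v$ and $y$. Equation \eqref{E4} will determine $V$,
and \eqref{E5} will determine $f$ and $Y$.

\subsection{Solution of the structure equations}

Put $\Omega:=dz_1\wedge dz_2$ and $\lambda:=[z,dz]$. For $c\in\RR^2$, and for
$\varphi(t,z)$ homogeneous of degree $n$ in $z$, we have
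\begin{equation}\label{Eid}
[dz,dz]=2\Omega,\qquad [c,dz]\wedge dz=-c\,\Omega,\qquad
d(\varphi\lambda)=(n+2)\varphi\,\Omega .
\end{equation}
In particular $\lambda\wedge dz=-z\,\Omega$.

\begin{Proposition}\label{Psol}
Let $Z(t,z)=h(A,V_0,U_0,Y_0)$ be linear in $z\in\RR^2$ and polynomial in $t$, and
let $k(t)$, $l(t)$ be given by \eqref{Ekl}. Then there are a coframe $b$ and a
$\fp_1$-valued form $\theta$ on $\RR^7$, both polynomial, which satisfy \eqref{Estr}
and have the following properties.
\begin{enumerate}
\item[(i)] The form $\theta-Z\,dt$ takes values in
$\RR\cdot h(0,0,k(t),0)+\fv+\fy$. If $k$ and $l$ vanish identically, it takes values
in $\fy$.
\item[(ii)] Along the $t$-axis, $\theta(\partial_t)=0$ and
\[
R(\partial_{z_i},\partial_t)
=h\big(A(t,\eps_i),V_0(t,\eps_i),U_0(t,\eps_i),J\eps_i\big),\qquad i=1,2 .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Equations \eqref{E1}.} Put
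\[
\xi:=dz,\qquad p:=\tfrac12\bar Az,\qquad s:=\tfrac12[U_0,z],\qquad
u:=\tfrac12k\lambda .
\]
Since $A$ and $U_0$ are linear in $z$, the identities \eqref{Ekl} with $a=z$, $c=dz$
give
\begin{equation}\label{Eps}
\bar A\,dz-dp=u,\qquad [U_0,dz]-ds=\tfrac12l\lambda .
\end{equation}
Hence \eqref{E1} holds. Note that $d(\bar A\,dz)=du=k\Omega$.

\smallskip
\emph{Equations \eqref{E2}.} Put
\[
\sigma:=dx+\tfrac16[k,z]\lambda,\qquad U:=U_0-2xk .
\]
By \eqref{Eid}, $d\sigma=\frac12[k,z]\Omega=-[u,dz]$. By \eqref{Eps}, the second
equation holds for
\[
v:=\nu-2x[k,dz],\qquad
\nu:=\big(\tfrac12l+\tfrac16[\dot k,z]-\tfrac12[k,p]\big)\lambda .
\]

\smallskip
\emph{Equations \eqref{E3}.} Put
\[
\eta:=dw+2xu+\beta,\qquad
\beta:=-\big(\tfrac16l+\tfrac1{24}[\dot k,z]-\tfrac1{10}[k,p]\big)z\lambda .
\]
By \eqref{Eid}, $d\beta=\nu\wedge dz$ and $v\wedge dz=\nu\wedge dz+2xk\Omega$. Also
$u\wedge\sigma=u\wedge dx$, because $\lambda\wedge\lambda=0$. Therefore
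\[
d\eta=2\,dx\wedge u+2xk\Omega+\nu\wedge dz=v\wedge dz-2u\wedge\sigma .
\]
Whatever function $V$ we choose, the second equation holds for
\[
y:=\tilde y-V\,dz,\qquad \tilde y:=\dot\eta+A\eta+2U\sigma-2su+pv .
\]

\smallskip
\emph{Equation \eqref{E4}.} This equation now reads
\begin{equation}\label{EV}
2V\Omega=\Theta-d\rho,\qquad\text{where}\quad
\Theta:=[\tilde y,dz]-[u,\eta]-2v\wedge\sigma .
\end{equation}
The forms $u$, $v$, $\sigma-dx$, $\eta-dw$ and $\tilde y-A\,dw-2U\,dx$ are
combinations of $dz_1,dz_2$ whose coefficients depend only on $(t,z,x)$. Let dots
stand for $\Omega$ times a function of $(t,z,x)$. Using
$[A\,dw,dz]=-[dw,\bar A\,dz]$, we obtain
\[
\Theta=-[dw,u+\bar A\,dz]+2\,dx\wedge\big(v+[U,dz]\big)+\cdots .
\]
Accordingly we put
\[
\rho:=dr-[w,u+\bar A\,dz]+2\int_0^x\big(v+[U,dz]\big)\,dx-\tfrac23V_0\lambda ,
\]
where the integral is applied to the coefficients of $dz_1$ and $dz_2$. As
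$d(u+\bar A\,dz)=2k\Omega$, we get $\Theta-d\rho=2[w,k]\Omega+\cdots$. So \eqref{EV}
has a unique solution $V$, and it is of the form
\[
V=[w,k]+V_1(t,z,x).
\]

\smallskip
\emph{Equation \eqref{E5}.} The term $[Y,dz]$ is an arbitrary combination of
$dz_1,dz_2$. It therefore suffices to solve the equation modulo $dz_1,dz_2$, and $Y$
is then uniquely determined. Modulo these forms, the equation is
\[
df\equiv(\tr A)\,dr+[U,dw]+2[w,k]\,dx+[A\,dw,p]+2\big(V_1+[U,p]\big)\,dx .
\]
Since $U=U_0-2xk$, we have $[U,dw]+2[w,k]\,dx\equiv d[U,w]$. Thus a solution is
\[
f:=(\tr A)\,r+[U,w]+[Aw,p]+2\int_0^x\big(V_1+[U,p]\big)\,dx+\tfrac12(z_1^2+z_2^2).
\]
This completes the solution of \eqref{Estr}. All coefficients are polynomials. The
matrix of $b$ with respect to $(dr,dw,dx,dz,dt)$ is triangular with unit diagonal,
so $b$ is a coframe on all of $\RR^7$.

\smallskip
\emph{Property} (i). The first assertion follows from
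\[
\theta-Z\,dt=h\big(0,\ v+(V-V_0)\,dt,\ k(\tfrac12\lambda-2x\,dt),\
y+(Y-Y_0)\,dt\big).
\]
If $k$ and $l$ vanish identically, then $u=0$, $v=0$, $U=U_0$, $\sigma=dx$,
$\eta=dw$ and $\tilde y=A\,dw+2U_0\,dx$. By \eqref{Eps},
\[
\Theta=-[dw,dp]+2\,dx\wedge ds,\qquad
\rho=dr-[w,dp]+2x\,ds-\tfrac23V_0\lambda .
\]
Hence $\Theta-d\rho=2V_0\Omega$, that is, $V=V_0$. This proves the second assertion.

\smallskip
\emph{Property} (ii). Pull all forms back to the subspace $r=x=0$, $w=0$, which has
coordinates $(z,t)$. Write $O(n)$ for terms whose coefficients vanish to order at
least $n$ at $z=0$, for every $t$. On this subspace
\[
\rho=-\tfrac23V_0\lambda,\qquad f=\tfrac12(z_1^2+z_2^2),\qquad U=U_0 .
\]
Moreover, $\rho,\eta,\sigma,p,s$ are $O(2)$ and $A,U,u,v$ are $O(1)$. Hence
$\tilde y$ and $\Theta$ are $O(2)$. Now \eqref{EV} gives $V=V_0+O(2)$, so $y=O(1)$.
Then \eqref{E5} gives $[Y,dz]=-df+O(2)$, so $Y=Jz+O(2)$. Altogether
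\[
\theta'=O(1),\qquad \Phi=h(A,V_0,U_0,Jz)+O(2).
\]
At $z=0$ we therefore have $\theta=0$ and
$R(\partial_{z_i},\partial_t)=\partial_{z_i}\Phi$, which is (ii).
\end{proof}

\subsection{Realisation of the Berger algebras as holonomy algebras}

\begin{Proposition}\label{Phol}
Let $\fh\subset\fp_1$ be a subalgebra that contains $\fy$ and is spanned by values
of admissible maps. Then $\fh$ is the holonomy algebra of a polynomial metric of
signature $(4,3)$ on $\RR^7$.
\end{Proposition}

\begin{proof}
Choose admissible maps $Z_1,\dots,Z_m$ whose values span $\fh$ modulo $\fy$, and
apply Proposition~\ref{Psol} to
\[
Z(t,z):=tZ_1(z)+t^2Z_2(z)+\dots+t^mZ_m(z).
\]
Let $\hol$ be the holonomy algebra of the resulting metric at the origin, written in
the frame dual to $b$.

Each $Z(t,\cdot)$ is admissible, so (i) shows that $\theta$ takes values in $\fh$.
Parallel transport thus solves a linear differential equation with coefficients in
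$\fh$, and $\hol\subset\fh$.

By (ii), the frame is parallel along the $t$-axis. The Ambrose--Singer theorem
\cite{AS} says that $\hol$ is spanned by the curvature endomorphisms, parallel
transported to the origin. Hence $\hol$ contains the matrices
$R(\partial_{z_i},\partial_t)$ of (ii) for all $t$. For $t=0$ these are
$h(0,0,0,J\eps_i)$, so $\fy\subset\hol$. It follows that $Z(t,\eps_i)\in\hol$ for
all $t$. Comparing powers of $t$ gives $Z_j(\eps_i)\in\hol$ for all $i$ and $j$.
Thus $\fh\subset\hol$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
By Theorem~\ref{Tlist} and Lemma~\ref{Llist}, every indecomposable Berger algebra of
Type~I satisfies the hypotheses of Proposition~\ref{Phol} in a suitable basis.
\end{proof}

\begin{Remark}
The proof of Proposition~\ref{Phol} needs only an arbitrarily short segment of the
$t$-axis. So the metric has holonomy algebra $\fh$ on every connected neighbourhood
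of the origin.
\end{Remark}

\begin{Example}
For $\fh=\Span\{X,P\}+\fy$ we may take $Z=t(z_1P-z_2X)$. The construction gives
\begin{gather*}
p=t\,(z_1z_2,\ z_2^2),\qquad s=-\tfrac12tz_1^2,\qquad \rho=dr-[w,dp]+2x\,ds,\\
f=-3tz_2r-tz_1w_1+2t^2z_2^2[z,w]-2t^2z_1^2z_2x+\tfrac12(z_1^2+z_2^2),
\end{gather*}
where $dp$ and $ds$ are taken at fixed $t$. The metric with holonomy algebra $\fh$ is
\[
g=2(\rho+f\,dt)\cdot dt+2\,dw_1\cdot(dz_2+p_2\,dt)-2\,dw_2\cdot(dz_1+p_1\,dt)
-2(dx+s\,dt)^2 .
\]
\end{Example}

\end{document}
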